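\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\Leaf}{\mathsf{leaf}}

\title{A counting proof of real-rootedness for\\
multiset Eulerian--Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhao that every multiset
Eulerian--Narayana polynomial, divided by $t$, has only simple negative
zeros. We build a weakly increasing tree by placing vertices into slots,
and observe that forbidding cycles leaves the same number of choices as
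forbidding one fixed vertex. This gives a first-order recurrence directly,
and Rolle's theorem completes the proof.
\end{abstract}

\section{Introduction}

The weakly increasing trees of Lin, Ma, Ma, and Zhou~\cite{LMMZ21} include
both increasing trees and plane trees. Counting them by leaves gives the
multiset Eulerian--Narayana polynomials.

Fix a nonempty multiset
\[
M=\{1^{p_1},\ldots,m^{p_m}\},\qquad p_i\ge1,\qquad N=p_1+\cdots+p_m.
\]
Consider plane trees in which the root has label $0$ and the other $N$
nodes are labeled by the elements of $M$. Such a tree is \emph{weakly
increasing} if no node has a smaller label than its parent or than a
sibling to its left. Let $\T_M$ be the set of these trees, let $\Leaf(T)$
be the number of leaves of $T$, and put
\[
P_M(t)=\sum_{T\in\T_M}t^{\Leaf(T)-1}.
\]
The multiset Eulerian--Narayana polynomial is $A_M(t)=tP_M(t)$.

It was conjectured in~\cite{LMMZ21} that these polynomials are always
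real-rooted. The multisets $\{1,\ldots,N\}$ and $\{1^N\}$ give the
Eulerian and Narayana polynomials, for which this is classical. Certain
other families reduce to theorems of Savage and Visontai~\cite{SV15} and
Simion~\cite{Simion84}, as shown in~\cite{LMMZ21,LXZ22}. Zhang and
Zhao~\cite[Theorem~1.1]{ZZ26} recently settled the conjecture in the
following stronger form.

\begin{theorem}[Zhang and Zhao]\label{thm:main}
For every multiset $M$ of size $N\ge1$, the polynomial $P_M(t)$ has degree
$N-1$ and has $N-1$ distinct negative zeros. For $N=1$ it is the
constant $1$.
\end{theorem}

Their proof, the only earlier one we know, inserts all copies of the
largest label at once. It describes this insertion by a functional
equation involving an algebraic series, makes a M\"obius change of
variable, and applies Lagrange--B\"urmann inversion. It then follows the
zeros and their multiplicities through the resulting higher-order
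differential operator, and transforms back.

Our proof replaces the series, the change of variable, and the inversion
by one counting argument. A binary tree is a way of placing $N-1$ vertices
into left and right slots without creating a cycle. If the slots are
filled from the largest label to the smallest, the ban on cycles excludes
exactly one vertex at each step. We may therefore allow cycles and exclude
one fixed vertex instead. The other vertices can now be placed one at a
time, from the smallest label to the largest, and we read off a
first-order recurrence. No earlier result about $P_M(t)$ is used.

The ingredients have the following sources. The binary encoding of plane
trees is classical, and Lin and Ma~\cite{LinMa} used it for weakly
increasing trees. Adapting a bijection of E\u{g}ecio\u{g}lu and
Remmel~\cite{ER86}, Tewari~\cite{Tewari19} matched labeled $k$-ary trees
with rook placements on a rectangular board, and Deb~\cite{Deb21} studied
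the restriction to increasing binary trees; see also Remmel and
Williamson~\cite{RW02}. Our Lemma~\ref{lem:exchange} is a multiset version
of these correspondences, and it can also be obtained by restricting
Tewari's bijection. We prove it by joining rooted trees one edge at a
time, as in Pitman's proof of Cayley's formula~\cite{Pitman99}, in the
order used to count rook placements on Ferrers boards~\cite{GJW75}. The
recurrence itself appears in~\cite[Proposition~2.9]{ZZ26}, where it is
deduced from the differential formula. Our contribution is to obtain it
directly from the trees.

Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:remarks} compares the recurrence
with the operators of~\cite{ZZ26} and notes two further consequences.

\section{Placements and real-rootedness}\label{sec:proof}

In this section, we encode weakly increasing trees as acyclic placements
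and then remove the condition of acyclicity. The recurrence and the
theorem follow.

\subsection{Trees and placements}

Take $N$ distinct vertices $v_1,\ldots,v_N$ and label them by the elements
of $M$ in weakly increasing order. Each vertex \emph{owns} a left slot and
a right slot, both of which carry its label. A \emph{placement} puts some
of the vertices into distinct slots, subject to one rule:
\begin{center}
\emph{the label of a vertex is at least the label of the slot it occupies.}
\end{center}
A placement with $k$ occupied right slots has \emph{weight} $t^k$.

Draw an arc from $u$ to $w$ when $w$ occupies a slot of $u$. Cycles,
including loops, may occur. Each vertex has at most one incoming arc, so
an \emph{acyclic} placement is a forest of binary trees whose roots are
the unplaced vertices. It is a single tree when $N-1$ slots are occupied.

\begin{lemma}\label{lem:encoding}
The acyclic placements with $N-1$ occupied slots have total weight
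$p_1!\cdots p_m!\,P_M(t)$.
\end{lemma}

\begin{proof}
The nonroot nodes of a tree $T\in\T_M$ can be identified with
$v_1,\ldots,v_N$, respecting labels, in $p_1!\cdots p_m!$ ways. Put the
first child of each vertex into its left slot and its next sibling into
its right slot, whenever these exist. This is the usual bijection from
plane trees with nonroot nodes $v_1,\ldots,v_N$ to binary trees on these
vertices. A plane tree is weakly increasing exactly when no vertex has a
larger label than its first child or its next sibling, and this is the
rule for placements.

If $k$ right slots are occupied, then $N-1-k$ left slots are occupied and
$k+1$ left slots are empty. The owners of the empty left slots are the
leaves of $T$, so the weight is $t^{\Leaf(T)-1}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:exchange}
Let $S$ be a set of $N-1$ slots. Among the placements that occupy exactly
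the slots in $S$, the number that are acyclic equals the number that
leave $v_N$ unplaced.
\end{lemma}

\begin{proof}
List $S$ as $s_1,\ldots,s_{N-1}$ with weakly decreasing labels, and fill
the slots in this order. Let $C_j$ be the set of vertices whose label is
at least that of $s_j$. By the choice of order, $C_j$ contains the owners
of $s_1,\ldots,s_j$ and the occupants of $s_1,\ldots,s_{j-1}$. The
candidates for $s_j$ are the unplaced vertices of $C_j$, so there are
$|C_j|-j+1$ of them.

To leave $v_N$ unplaced, we must exclude only $v_N$. It is a candidate
because its label is maximal.

To keep the placement acyclic, we must exclude only the root of the
current tree containing the owner of $s_j$. This root is unplaced, and it
either owns $s_j$ or has a child and so owns an earlier slot. Hence it,
too, is a candidate.

In both cases there are $|C_j|-j$ choices for $s_j$, whatever the earlier
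choices were. The two numbers are therefore equal.
\end{proof}

\subsection{The recurrence and its zeros}

For $0\le d\le N-1$, let $F_d(t)$ be the total weight of all placements,
acyclic or not, in which the placed vertices are exactly
$v_1,\ldots,v_d$. Thus $F_0(t)=1$. Let $b_i$ be the number of vertices
whose label is at most that of $v_i$, and note that $b_i\ge i$.

\begin{proposition}\label{prop:recurrence}
We have $F_{N-1}(t)=p_1!\cdots p_m!\,P_M(t)$. For $0\le d\le N-2$ and
$b=b_{d+1}$,
\begin{equation}\label{eq:recurrence}
F_{d+1}(t)=(b-d+bt)F_d(t)+t(1-t)F_d'(t).
\end{equation}
\end{proposition}

\begin{proof}
The weight of a placement depends only on its set of occupied slots.
Summing Lemma~\ref{lem:exchange} over $S$ with these weights and applying
Lemma~\ref{lem:encoding} gives the first identity.

The rule admits $v_{d+1}$ to $b$ left slots and $b$ right slots, and these
include all the slots occupied by $v_1,\ldots,v_d$. If $k$ right slots are
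occupied, then $b-(d-k)$ left slots and $b-k$ right slots remain
available. The extensions of a placement of weight $t^k$ thus have total
weight
\[
(b-d+k)t^k+(b-k)t^{k+1}=(b-d+bt)\,t^k+t(1-t)\,(t^k)'.
\]
Summing over the placements of $v_1,\ldots,v_d$
gives~\eqref{eq:recurrence}.
\end{proof}

We finish with the argument commonly used for the Eulerian polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:recurrence}, it suffices to show that $F_d(t)$
has degree $d$ and $d$ distinct negative zeros for $0\le d\le N-1$. This
holds for $F_0(t)=1$. Suppose it holds for some $d\le N-2$, and put
$b=b_{d+1}>d$. By~\eqref{eq:recurrence}, $F_{d+1}(t)$ has degree $d+1$,
with leading coefficient $b-d$ times that of $F_d(t)$. The same identity
shows that
\[
g(t)=\frac{t^{b-d}F_d(t)}{(1-t)^{2b-d}}
\qquad\text{satisfies}\qquad
g'(t)=\frac{t^{b-d-1}F_{d+1}(t)}{(1-t)^{2b-d+1}}.
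\]
Since $b>d$, we have $g(0)=0$ and $g(t)\to0$ as $t\to-\infty$. The zeros
of $F_d(t)$ therefore cut $(-\infty,0)$ into $d+1$ open intervals, and
$g(t)$ tends to $0$ at both ends of each. By Rolle's theorem, which also
applies to the unbounded interval, each contains a zero of $g'(t)$, and
hence of $F_{d+1}(t)$. This gives $d+1$ distinct negative zeros and
completes the induction.
\end{proof}

\begin{example}
Let $M=\{1^2,2^2\}$, so that $v_1,v_2$ have label $1$ and $v_3,v_4$ have
label $2$. Let $S$ consist of the left slot of $v_3$ and both slots of
$v_1$. The two acyclic placements on $S$ put $v_4$ into the slot of $v_3$
and $v_2,v_3$ into the slots of $v_1$. The two that leave $v_4$ unplaced
put $v_3$ into its own slot and $v_1,v_2$ into the slots of $v_1$.

Here $(b_1,b_2,b_3)=(2,2,4)$, and~\eqref{eq:recurrence} gives
\[
F_1(t)=2(1+t),\qquad F_2(t)=2(1+4t+t^2),\qquad
F_3(t)=4(1+8t+8t^2+t^3).
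\]
Thus $P_M(t)=1+8t+8t^2+t^3$, with zeros $-1$ and $(-7\pm3\sqrt5)/2$.
\end{example}

\section{Further remarks}\label{sec:remarks}

With $a=b_{d+1}-d$, the right-hand side of~\eqref{eq:recurrence} is
$a\,\mathscr E_{d,a}(F_d(t))$ in the notation of Zhang and Zhao. Thus
Proposition~\ref{prop:recurrence} gives a counting proof of their
factorization~\cite[Proposition~2.9]{ZZ26}, and the proof of
Theorem~\ref{thm:main} recovers the strict interlacing of successive
steps, which they obtain by a sign argument~\cite[Lemma~2.8]{ZZ26}. Their
intermediate polynomials are the quotients $F_d(t)/F_d(0)$. For instance,
the polynomial $1+\frac83t+t^2$ that they find for $M=\{1^4\}$ comes from
$F_2(t)=12+32t+12t^2$, which counts the $56$ placements of two vertices
in eight slots. We do not reprove their additional theorems on refinement
and transition matrices.

Two results of~\cite{LMMZ21} can also be read off from placements.
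Exchanging the left and right slots of every vertex shows that $P_M(t)$
is palindromic. Setting $t=1$ in Proposition~\ref{prop:recurrence} and
writing $N_j=p_1+\cdots+p_j$ gives the product formula
\[
|\T_M|=\frac1{p_1!\cdots p_m!}\prod_{i=1}^{N-1}(2b_i-i+1)
=\frac1{N+1}\prod_{j=1}^m\binom{N_j+p_j}{p_j}.
\]

\end{document}
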